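# Linear stability of black holes with noncanonical global defects in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the coupled metric and scalar perturbations of black holes carrying an $SO(D-1)$ hedgehog, in every dimension $D\geq4$. The kinetic function is arbitrary apart from the usual ghost and gradient conditions, so the canonical, quadratic power-law and Dirac-Born-Infeld (DBI) models are all included. For $\Lambda\leq0$ we prove that every such black hole is linearly stable, in the sense that each multipole has a non-negative conserved energy. For $\Lambda>0$ the same holds for all modes except a scalar-type dipole, and we prove that this mode can be unstable. In particular, a sufficiently weak defect destabilizes any nonextremal Schwarzschild-de Sitter black hole with $D\geq5$. The threshold is found exactly in the Nariai limit. In the canonical model, the de Sitter black holes are stable for all masses if and only if $16\pi G\eta^2\geq D-4$. We also classify the factorized solutions and obtain their spectrum. Without the defect, our argument proves the mode stability of Schwarzschild-(anti-)de Sitter black holes in all dimensions.

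## I. Introduction

The spacetime outside a global monopole, found by Barriola and Vilenkin [1], has a deficit solid angle, and the same solution describes a black hole that has absorbed the monopole. Olasagasti and Vilenkin [2] extended it to higher dimensions. Defects with noncanonical kinetic terms [3] enlarge the family. Prasetyo and Ramadhan [4] obtained the black holes and factorized solutions of the quadratic power-law $\sigma$-model for $D\neq5$, and left their classical stability open. The DBI model and its thermodynamics were treated in [5], and four-dimensional backgrounds with a general kinetic function appear in [6].

Much less is known about perturbations, because the hedgehog fluctuates together with the metric in every multipole $\ell\geq1$. Watabe and Torii [7] gave numerical evidence for the stability of the canonical monopole black hole in $D=4$, for $\ell=0$ and polar $\ell=1$. Nashed [8] recently derived the four-dimensional equations for a noncanonical hedgehog and reduced the odd-parity sector to two master fields, without establishing mode stability.

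Even the vacuum problem is delicate. Kodama and Ishibashi derived its master equations [9] and proved stability for $\Lambda=0$ [10]. For scalar-type perturbations, the analytic proofs reviewed in [11] reach $D\leq6$ for $\Lambda>0$ and $D=4$ for $\Lambda<0$. Higher dimensions have been examined numerically [12].

In this work we treat all multipoles, all $D\geq4$ and a general kinetic function at once. Section II sets up the model. In Section III we reduce the perturbations of the black holes and determine the sign of their energy, with the results collected in Table I. The reduction follows the idea of Moncrief [13] and uses Bartnik's quasi-spherical metrics [14]. The positivity proof uses the $S$-deformation method of [10]. The new ingredients are the reduced action (21) and the deformation (24). Section IV deals with the factorized solutions, and Section V contains our conclusions.

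## II. Gravity of noncanonical global defects

Let $n=D-2\geq2$ and use signature $(-,+,\dots,+)$. The field $\phi$ takes values in the unit sphere $(S^n,\gamma)$, and $\eta>0$ is the symmetry-breaking scale. The action is
$$
\mathcal S=\frac1{16\pi G}\int d^Dx\sqrt{|g|}\,\big[R-2F(X)\big],\qquad F(X)=\Lambda-8\pi G\,\mathcal K(\eta^2X), \tag{1}
$$
where $X=\frac12\gamma_{ij}(\phi)\,\partial_M\phi^i\partial^M\phi^j$. The function $\mathcal K$ is smooth, with $\mathcal K(0)=0$ and $\mathcal K'(0)=-1$. Throughout we assume, for $X\geq0$,
$$
p\equiv F_X>0,\qquad q\equiv\frac{2XF_{XX}}{F_X}\geq-1. \tag{2}
$$
These are the usual conditions against ghosts and gradient instabilities of a $k$-field. With $x=2\eta^2X/\beta^2$, the models of [4] and [5] give
$$
\begin{aligned}
\mathcal K&=-\mathcal X-\mathcal X^2/\beta^2: & p&=8\pi G\eta^2(1+x), & q&=\frac{2x}{1+x},\\
\mathcal K&=\beta^2\Big(1-\sqrt{1+2\mathcal X/\beta^2}\Big): & p&=\frac{8\pi G\eta^2}{\sqrt{1+x}}, & q&=-\frac{x}{1+x}.
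\end{aligned}\tag{3}
$$
Both satisfy (2), and both become canonical as $\beta\to\infty$. Since $(2Xp-F)_X=p(1+q)$, we have
$$
2Xp-F\ \text{ is nondecreasing in }X,\qquad 2Xp-F>-\Lambda\quad\text{for }X>0. \tag{4}
$$

The Einstein equations read
$$
R_{MN}=p\,\gamma_{ij}\partial_M\phi^i\partial_N\phi^j+\frac2n(F-Xp)\,g_{MN}. \tag{5}
$$
The hedgehog $\phi^i=\theta^i$ solves the scalar equation on any spherically symmetric metric, and gives $X=n/2r^2$. Take
$$ds^2=-e^{2\delta}f\,dt^2+dr^2/f+r^2d\Omega_n^2,$$
with $f$ and $\delta$ depending on $(t,r)$. The $(t,r)$ block of the Einstein tensor must equal $-F$ times the identity. This forces $\dot f=\delta'=0$, so we may set $\delta=0$, and it leaves
$$
rf'=(n-1)(1-f)-F/X. \tag{6}
$$
With a fixed reference radius $r_0$, the solution is
$$
f=1-\frac{2\Lambda r^2}{n(n+1)}-\frac{2GM}{r^{n-1}}-\frac{2}{n\,r^{n-1}}\int_{r_0}^r \bar r^{\,n}(F-\Lambda)\,d\bar r. \tag{7}
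$$
For the power-law model this is the metric of [4], up to a shift of $M$. In the excluded dimension $D=5$, the charge term becomes $-12\pi G\eta^4\ln(r/r_0)/\beta^2r^2$. The argument above also shows that a spherical perturbation can only change $M$.

## III. Black hole solutions

By an exterior we mean an interval $r_+<r<r_c$ on which $f>0$, where $f(r_+)=0$, $r_+>0$, and $r_c$ is the next zero of $f$ or infinity. Extremal horizons are allowed.

The background is invariant under simultaneous rotations and reflections of space and target. Perturbations therefore split into tensor, vector and scalar harmonics on $S^n$ [9], which we normalize to unit mean square. We write $k^2=\ell(\ell+n-1)$, use $a,b$ for the indices $(t,r)$, and use $\nabla_i$ for the derivative on the unit sphere.

In each multipole we shall obtain, after rescaling the fields, an equation
$$
\ddot\Psi+\mathsf G\dot\Psi+\mathsf A\Psi=0,\qquad \mathsf A=-\partial_{r_*}^2+\mathsf V,\qquad dr_*=dr/f.
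$$
Here $\mathsf V$ is a symmetric matrix and $\mathsf G$ is a bounded antisymmetric one. We take the Friedrichs extension of $\mathsf A$. When $r_*$ covers the whole line, as it does for $\Lambda\geq0$, this is the only self-adjoint extension. At an anti-de Sitter boundary it is the Dirichlet condition on $\Psi$.

We call a multipole **stable** if $\mathsf A\geq0$. The conserved energy $\|\dot\Psi\|^2+\langle\Psi,\mathsf A\Psi\rangle$ then bounds $\|\dot\Psi\|$, so no finite-energy solution grows exponentially. It is enough to check the sign of the potential energy on compactly supported functions.

We fix the gauge in the action only by conditions that determine the gauge parameter algebraically. The omitted equations then follow from the Noether identities [15]. We shall also use the second variation of the identity map [16]: if $\phi=\exp_\theta v$, then to second order
$$
\big\langle|\nabla\phi|^2\big\rangle=n+\big\langle|\nabla v|^2-(n-1)|v|^2\big\rangle, \tag{8}
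$$
where brackets denote the average over the sphere.

### A. Tensor and vector modes

Tensor harmonics $\mathbb T_{ij}$ exist for $n\geq3$ and $\ell\geq2$. Write the angular metric as $r^2\exp(2H\mathbb T)$. The volume element is unchanged, and $\langle X\rangle$ increases by $H^2/r^2$. Adding this to the vacuum Lagrangian [9] gives
$$
L_T=-r^n(\partial H)^2-r^{n-2}(k^2+2p)H^2, \tag{9}
$$
whose energy is positive.

For a divergence-free vector harmonic $V^i$, choose the gauge in which the angular part of the metric is
$$r^2\gamma_{ij}(d\theta^i+V^iA_adx^a)(d\theta^j+V^jA_bdx^b),$$
and let $\phi=\exp_\theta(\xi V)$. Put $m=(\ell-1)(\ell+n)$. Then $\langle|\nabla_{(i}V_{j)}|^2\rangle=m/2$, and the correction in (8) is $m\xi^2$. Hence
$$
L_V=\tfrac12r^{n+2}(\dot A_r-A_t')^2-r^n\Big[\tfrac m2A_aA^a+p\,(\partial\xi-A)^2\Big]-mp\,r^{n-2}\xi^2 .
$$
Replace the first term by $\Pi(\dot A_r-A_t')-\Pi^2/2r^{n+2}$ and integrate by parts. Both components of $A_a$ are now auxiliary, and eliminating them gives
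$$
L_V=-\frac{(\partial\Pi)^2}{2r^n(m+2p)}-\frac{\Pi^2}{2r^{n+2}}-\frac{mp\,r^n}{m+2p}(\partial\xi)^2-mp\,r^{n-2}\xi^2+\Big(\frac{2p}{m+2p}\Big)'\dot\Pi\,\xi. \tag{10}
$$
The last term is linear in the velocities. It produces $\mathsf G$ and does not contribute to the energy, which is therefore positive. For $\ell=1$ the field $\xi$ drops out. Only $p>0$ was needed, so this also settles the sign of the odd-parity energy left undecided in [8].

### B. The reduced action for scalar modes

Let $\nabla^2Y=-k^2Y$ with $\ell\geq1$. Define
$$
\kappa=\frac{k^2}n,\qquad \mu=(n-1)(\kappa-1),\qquad \nu=\mu+p,\qquad h=\kappa-f+\tfrac12rf',
$$
and write $\mathcal Dy\equiv ry'+(n-1)y$, so that $r^{n-2}\mathcal Dy$ is a total derivative. Equation (6) and $rX'=-2X$ imply
$$
rf'=2(h-\kappa+f),\qquad rp'=-qp,\qquad \mathcal Dh=\nu. \tag{11}
$$
Thus $r^{n-1}h$ is increasing. Since $h(r_+)\geq\kappa$, we have **$h>0$ on the whole exterior**. We shall also need $\langle|(\nabla_i\nabla_jY)^{TF}|^2\rangle=k^2\mu$, where $TF$ denotes the trace-free part.

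Use the angular and radial gauge freedom to bring the spatial metric to the form
$$
\bar g=U^2dr^2+r^2\gamma_{ij}(d\theta^i+w^idr)(d\theta^j+w^jdr).
$$
To quadratic order, the Lagrangian with lapse $N$ and shift $N^I$ is
$$
\frac{\sqrt{\bar g}}N\Big(Q_{IJ}Q^{IJ}-(Q^I{}_I)^2+p\,|\dot\phi-N^I\partial_I\phi|^2\Big)+N\sqrt{\bar g}\,\big(\bar R-2F(\bar X)\big). \tag{12}
$$
Here $Q_{IJ}$ is one half of $\partial_t\bar g_{IJ}$ minus its Lie derivative along the shift, and
$$\bar X=\frac{|\nabla\phi|^2}{2r^2}+\frac{|\phi'-w\cdot\nabla\phi|^2}{2U^2}.$$
Set $s=-\frac rn\nabla\cdot w$ and $\hat f=(1+s)^2/U^2$. We parametrize the fields by six functions $S,z,\chi,\lambda,B,T$ of $(t,r)$:
$$
\begin{gathered}
w^i=\frac{S\nabla^iY}{k^2r},\qquad \hat f=f+\frac{2hz}nY,\qquad \phi=\exp_\theta\Big(\frac{\chi\nabla Y}{k^2}\Big),\\
NU=(1+s)(1+\lambda Y),\qquad N^i=\frac{B\nabla^iY}{k^2},\qquad N^r=\frac rn(B-T)Y.
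\end{gathered}\tag{13}
$$
Then $s=SY/n$, $\ \delta\ln U=(S-hz/f)Y/n$ and $\delta X=-\chi Y/r^2$. It is convenient to introduce
$$
\psi=\chi-z,\qquad Z=\mu z-p\psi,\qquad \Theta=Z/h.
$$

Consider first the second term of (12). The spheres of constant $r$ have unit normal $e=U^{-1}(\partial_r-w\cdot\nabla)$ and mean curvature $\mathcal H=n\sqrt{\hat f}/r$. The trace-free part of their second fundamental form has square $\mathcal A^2=U^{-2}|(\nabla_{(i}w_{j)})^{TF}|^2$. The Gauss and Riccati equations give
$$\bar R=\frac{n(n-1)}{r^2}-2e(\mathcal H)-\frac{n+1}n\mathcal H^2-\mathcal A^2-\frac{2\nabla^2U}{r^2U}.$$
Multiplying by $r^n(1+s)$ yields the exact identity
$$
r^n(1+s)\bar R=r^{n-2}(1+s)\Big[n(n-1)-r^2\mathcal A^2-\frac{2\nabla^2U}U\Big]-n(r^{n-1}\hat f)'-nr^{n-2}s\hat f+nr^{n-1}\nabla\cdot(\hat fw). \tag{14}
$$
By (6) and (11), the first-order part of $r^n(1+s)(\bar R-2F)$ is $2hr^{n-2}(S-rz'-\kappa z/f-\Theta)Y$. The multiplier $\lambda$ therefore imposes
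$$
S=rz'+\frac{\kappa z}f+\Theta. \tag{15}
$$
The averaged second-order part is $-r^{n-2}P_0/k^2$, where
$$
\begin{aligned}
P_0={}&\frac{2\kappa^2hz}f\Big(\frac{hz}f-S\Big)+2\kappa hSz+\mu fS^2\\
&-2\kappa pS\chi+p\big[\kappa q+2\mu-(n-2)\kappa\big]\chi^2+pf(r\chi'-S)^2.
\end{aligned}\tag{16}
$$
The three terms in the first line come from $\nabla^2U/U$, $s\hat f$ and $\mathcal A^2$ in (14). The second line comes from $2(1+s)F$, using (8) and $k^2-2(n-1)=2\mu-(n-2)\kappa$.

Substitute (15) into (16) and let $\Gamma=h+\mu-p-\kappa h/f$. This gives
$$
\begin{aligned}
P_0={}&\mu f(rz'+\Theta)^2+pf(r\psi'-\Theta)^2+\kappa\Gamma\,r(z^2)'-2\kappa p\,r(z\psi)'+2\kappa h\Theta^2+2\kappa zZ\\
&+\kappa^2\Big[\frac{2h(h-\kappa+f)}{f^2}-\frac\nu f\Big]z^2+p\big[\kappa q+2\mu-(n-2)\kappa\big]\chi^2 .
\end{aligned}
$$
From (11) we have
$$
\mathcal D\Gamma=n\mu-(n-2-q)p+\kappa\Big[\frac{2h(h-\kappa+f)}{f^2}-\frac\nu f\Big],\qquad \mathcal Dp=(n-1-q)p.
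$$
It follows that $P_0=P+\kappa\,\mathcal D(\Gamma z^2-2pz\psi)$, with
$$
P=\mu f(rz'+\Theta)^2+pf(r\psi'-\Theta)^2+2\kappa h\Theta^2+2\mu p\chi^2-(n-2)\kappa(\mu z^2+p\psi^2)+\kappa qp\psi^2. \tag{17}
$$

Next consider the first term of (12). With $\mathcal W=\dot S-rB'-\kappa(B-T)/f$, the components of $Q$ are
$$
\begin{gathered}
Q^i{}_i=TY,\qquad nQ^r{}_r=\Big[\mathcal W+rT'+\frac hf(B-T-\dot z)\Big]Y,\\
Q_{ri}=\frac{r\mathcal W}{2k^2}\nabla_iY,\qquad Q_{ij}^{TF}=-\frac{r^2B}{k^2}(\nabla_i\nabla_jY)^{TF}.
\end{gathered}
$$
This term therefore averages to $r^nK/k^2f$, where
$$
K=\mu B^2+p(\dot\chi-B)^2+\frac f2\mathcal W^2-(n-1)\kappa T^2-2\kappa T\Big[\mathcal W+rT'+\frac hf(B-T-\dot z)\Big]. \tag{18}
$$
A time translation by $\tau(t,r)Y$ shifts $B$ by $k^2f\tau/r^2$ and leaves $z$ unchanged. We may thus choose the gauge $B=\dot z$. Using (11) once more,
$$
K=\mu\dot z^2+p\dot\psi^2+\frac f2\Big(\mathcal W-\frac{2\kappa T}f\Big)^2-\frac{\kappa f}{r^n}\Big(\frac{r^{n+1}T^2}f\Big)'. \tag{19}
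$$
The last term is a total derivative in the action, so $T$ is auxiliary and its equation sets the square to zero. The $T$ and $S$ equations give
$$
T=\frac{f\dot\Theta}\kappa,\qquad \lambda=\frac1{2k^2h}\frac{\partial P_0}{\partial S}. \tag{20}
$$
We arrive at the reduced Lagrangian
$$
\boxed{\;k^2L_S=\frac{r^n}f\big(\mu\dot z^2+p\dot\psi^2\big)-r^{n-2}P\;} \tag{21}
$$
Every solution of (21) gives a solution of the linearized field equations through (13), (15) and (20). Conversely, every scalar-type perturbation arises in this way up to gauge.

The terms of $P$ that are linear in derivatives combine into $2f\Theta\,r(\mu z'-p\psi')$. An integration by parts turns them into a potential, so (21) has the Schrödinger form stated above, with $\mathsf G=0$. As a check, for $n=2$ and $p=\Lambda=0$ the variable $rz$ obeys Zerilli's equation [17].

### C. Scalar modes with $\ell\geq2$

Besides the term in $q$, the only negative term in (17) is the one proportional to $n-2$. To control them, set $\sigma=\nu/h$, $\ Z_1=r(\mu z'-p\psi')$ and $J=2\nu-(n-2)\kappa$. We use the algebraic identity
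$$\nu(\mu z^2+p\psi^2)=Z^2+\mu p\chi^2,$$
its analogue for the two gradient terms, and its consequence
$$
r\big(Z^2/\nu\big)'=2ZZ_1/\nu-qp\big(\psi^2-\mu^2\chi^2/\nu^2\big).
$$
For any function $\Sigma(r)$, completing the square gives
$$
P+\mathcal D\Big(\frac{\Sigma Z^2}\nu\Big)=\frac f\nu\Big(Z_1+\sigma Z+\frac{\Sigma Z}f\Big)^2+\frac{WZ^2}\nu+\frac{\mu p}\nu\big(fr^2\chi'^2+J\chi^2\big)+q\mathcal B, \tag{22}
$$
where
$$
W=2\sigma(\kappa-\Sigma)-(n-2)\kappa+\mathcal D\Sigma-\frac{\Sigma^2}f,\qquad \mathcal B=p\Big[(\kappa-\Sigma)\psi^2+\frac{\Sigma\mu^2\chi^2}{\nu^2}\Big]. \tag{23}
$$
For a constant $c\geq0$ we choose
$$
\Sigma=\frac{\kappa u}E,\qquad u=cf,\qquad E=2h+u. \tag{24}
$$
Then $0\leq\Sigma<\kappa$ and $\kappa-\Sigma=2\kappa h/E$. Equation (11) gives
$$
r\Sigma'=\frac{2\kappa}{E^2}\big[2ch(h-\kappa)+(n+1)hu-\nu u\big].
$$
Inserting this into (23), we find
$$
\boxed{\;W=\frac\kappa{E^2}\Big[(4h+u)(2\nu-c\kappa)+4(c-n+2)h^2+8hu+u^2\Big]\;} \tag{25}
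$$
Neither $\Lambda$ nor $M$ appears explicitly.

Since $p\psi^2\leq(Z^2+\mu p\chi^2)/\nu$ and $\mu\leq\nu$, we have
$$0\leq\mathcal B\leq(\kappa-\Sigma)\frac{Z^2}\nu+\kappa\,\frac{\mu p\chi^2}\nu .$$
Also $q\mathcal B\geq-\mathcal B$ by (2). Taking $c=n-1$, we obtain
$$
P+\mathcal D\Big(\frac{\Sigma Z^2}\nu\Big)\geq\frac{\kappa\big[(4h+u)(J-\kappa)+6hu+u^2\big]}{\nu E^2}Z^2+\frac{\mu p}\nu(J-\kappa)\chi^2. \tag{26}
$$
For $\ell\geq2$ we have $\kappa\geq2(n+1)/n>2$, so
$$J-\kappa=(n-1)(\kappa-2)+2p>0.$$
Hence **all scalar modes with $\ell\geq2$ are stable, for every $D$, $\Lambda$ and $M$.**

The proof also works when $p=0$, where $\psi$ is absent. It then establishes the scalar-type stability of Schwarzschild-(anti-)de Sitter black holes for all $D\geq4$. We know of no earlier analytic proof covering all dimensions.

### D. The dipole with $\Lambda\leq0$

For $\ell=1$ we have $\kappa=1$, $\mu=0$ and $\sigma=p/h$, and $z$ drops out of (21). This reflects a residual gauge symmetry. The angular displacement $\epsilon\nabla Y/n$, combined with the radial displacement $r\epsilon Y/n$, keeps the spheres round and adds $\epsilon(t,r)$ to both $z$ and $\chi$. The difference $\psi$ is gauge invariant.

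For every $c\geq0$, Eqs. (22) and (25) now give
$$
P+\mathcal D(\Sigma p\psi^2)=pf\Big(r\psi'+\sigma\psi+\frac{\Sigma\psi}f\Big)^2+pW_c\psi^2, \tag{27}
$$
$$
E^2W_c=(4h+u)(2p-c)+4(c-n+2+q)h^2+(8+2q)hu+u^2. \tag{28}
$$
Choose $c=n+1$. Equation (6) gives $E=n+1-F/X$, and (28) rearranges to
$$
W_{n+1}=\frac{4h+u}{E^2}\,\frac{2Xp-F}X+\frac{2(1+q)h}E. \tag{29}
$$
By (2) and (4), this is positive when $\Lambda\leq0$. Combining this with the previous subsections, **every black hole with $\Lambda\leq0$ is stable in all multipoles.**

### E. The dipole with $\Lambda>0$

Now $r_c$ is finite. The undeformed potential is
$$
W_0=\frac{2p}h+q-(n-2). \tag{30}
$$
The term $-(n-2)$ is the familiar instability of the identity map of $S^n$ for $n\geq3$ [16]. The term $2p/h$ is the gravitational backreaction, which opposes it. We give two sufficient conditions for stability and one for instability.

*Stability from a bound on the couplings.* Suppose that
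$$
2\min p+\min q\geq D-4, \tag{31}
$$
with the minima taken over $[r_+,r_c]$. Choose $c=\max(0,\,n-2-\min q)$. Then every term of (28) is non-negative, and the dipole is stable. This covers all four-dimensional black holes of the canonical and power-law models.

*Stability for small $\Lambda$.* Fix $\mathcal K$, $\eta$ and $M$. By (7), the function $h$ does not depend on $\Lambda$. Since $\mathcal Dh=p$, it tends to $8\pi G\eta^2/(n-1)$ as $r\to\infty$, so $W_0\to n$. Choose $R_1$ and $h_0>0$ such that $W_0\geq1$, $q\geq-\frac12$ and $h\geq h_0$ for $r\geq R_1$. Then choose $R_2>R_1$ with
$$
\frac{\pi^2}{4\ln^2(R_2/R_1)}\leq\min\Big(1,\frac{h_0}{n+1}\Big).
$$
By (4), for small enough $\Lambda$ we have $2Xp\geq F$ on $r\leq R_2$. For $c=n+1$ we also have $2h+(n+1)f=E<n+1$, so $f<1$. Equation (29) then shows that $W_{n+1}\geq0$ on $r\leq R_2$, and that $W_{n+1}\geq h_0/(n+1)$ on $[R_1,R_2]$.

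Let $\vartheta$ rise from $0$ to $\pi/2$ linearly in $\ln r$ on $[R_1,R_2]$, and be constant elsewhere. The standard localization identity is
$$
P[\psi]=P[\psi\cos\vartheta]+P[\psi\sin\vartheta]-pf(r\vartheta')^2\psi^2 .
$$
Apply (27) with $c=n+1$ to the first term and with $c=0$ to the second. By the choice of $R_2$, their potentials dominate the last term. Hence the black hole is stable for all sufficiently small $\Lambda>0$.

*Instability.* For the trial function $\psi=\zeta/(r^{n-1}h)$, the potential energy is
$$
\int r^{n-2}P\,dr=\int\frac p{r^nh^2}\big(fr^2\zeta'^2+W_0\zeta^2\big)dr .
$$
Let $\zeta=\zeta_0(r_*/L)$, where $\zeta_0$ has compact support and equals one near the origin. The gradient term is $O(1/L)$. The energy is therefore negative for large $L$ whenever
$$
\mathcal I\equiv\int_{r_+}^{r_c}\frac p{r^nh^2}\Big[\frac{2p}h+q-(D-4)\Big]dr<0. \tag{32}
$$
The potential $\mathsf V$ is $f$ times a bounded function, so it vanishes as $r_*\to\pm\infty$. Thus (32) implies that $\mathsf A$ has a negative eigenvalue $-\Omega^2$. This gives a growing mode $\psi\propto e^{\Omega t}$ for each of the $D-1$ dipole harmonics.

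This mode is regular. In the gauge $z=0$, define $j_a=r\partial_a\psi+\sigma\psi\,\partial_ar$. Equations (13), (15) and (20) then become
$$
\begin{gathered}
\delta g_{ab}=\frac{2\sigma}n\Big[j_{(a}\partial_{b)}r-g_{ab}\big(\psi+j^d\partial_dr\big)\Big]Y,\qquad \delta g_{ai}=-\frac{r\sigma\psi}n\,\partial_ar\,\nabla_iY,\\
\delta g_{ij}=0,\qquad \delta\phi^i=\frac\psi n\nabla^iY.
\end{gathered}\tag{33}
$$
Near nondegenerate horizons, $\psi$ is a smooth function of $r$ times $e^{\Omega(t+r_*)}$ at $r_+$, or times $e^{\Omega(t-r_*)}$ at $r_c$. The covariant expressions (33) therefore extend smoothly across both future horizons. The mode is not pure gauge, since $\psi$ is invariant.

Three consequences follow.

1. Start from a nonextremal Schwarzschild-de Sitter black hole and let $\eta\to0$. Then $p,q\to0$ and $h\to(n+1)GM/r^{n-1}>0$ on the exterior, so $W_0\to-(D-4)$ uniformly. For $D\geq5$, **every sufficiently weak defect makes the black hole unstable.**

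2. In the Nariai limit $r_+,r_c\to C$, we have $h\to1$ uniformly. Conditions (31) and (32) then become complementary. Black holes close enough to this limit are stable or unstable according to whether
$$
\mathcal J\equiv\big[\,2p+q-(D-4)\,\big]_{r=C} \tag{34}
$$
is positive or negative. In the DBI model $q<0$, and $\mathcal J$ can be negative even for $D=4$.

3. In the canonical model, $p=8\pi G\eta^2$ and $q=0$. A Nariai limit exists whenever $\eta<\eta_{crit}\equiv\sqrt{(D-3)/8\pi G}$, as shown in Section IV. Hence **the de Sitter black holes are stable for all masses if and only if $16\pi G\eta^2\geq D-4$.**

**Table I.** Linear stability of the black holes (7) under assumption (2), for any $D\geq4$.

| Modes | Condition | Result |
|---|---|---|
| Tensor, vector, scalar $\ell\geq2$ | any $\Lambda$ | stable |
| Scalar $\ell=1$ | $\Lambda\leq0$ | stable |
| Scalar $\ell=1$ | $\Lambda>0$ small, at fixed $M$, $\eta$, $\mathcal K$ | stable |
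| Scalar $\ell=1$ | $\Lambda>0$ and (31) | stable |
| Scalar $\ell=1$ | $\Lambda>0$ and (32) | unstable |

## IV. Factorized solutions

Let the sphere have constant radius $C$, as in the $\sigma$-model compactifications of [18]. Equation (5) gives $R_{ab}=\omega^2g_{ab}$, together with
$$
F(X)=(n-1)X,\qquad X=\frac n{2C^2},\qquad \omega^2=\frac{n-1-p}{C^2}. \tag{35}
$$
Each positive root of $F-(n-1)X$ thus gives one solution. Its two-dimensional factor is $dS_2$, $M_2$ or $AdS_2$ according to whether the slope at the root is negative, zero or positive.

By (6), $(r^{n-1}f)'=r^{n-2}(n-1-F/X)$. A $dS_2$ root is therefore a strict local maximum of $r^{n-1}f$. Tuning $M$ so that this maximum is slightly positive produces the near-Nariai black holes used above. In the canonical model with $\Lambda>0$, such a root exists exactly when $\eta<\eta_{crit}$.

For the power-law model, (35) is the quadratic equation
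$$\Lambda-(n-1-8\pi G\eta^2)X+\frac{8\pi G\eta^4}{\beta^2}X^2=0.$$
Its discriminant vanishes at $\Lambda_*=\beta^2(n-1-8\pi G\eta^2)^2/32\pi G\eta^4$. The positive roots are listed in Table II. The $AdS_2$ solutions with $\Lambda\neq0$ are excluded in the classification of [4], but they do exist, and for $\Lambda<0$ they exist even when $\eta>\eta_{crit}$.

**Table II.** All factorized solutions of the power-law model.

| Cosmological constant | Scale | Two-dimensional factor |
|---|---|---|
| $\Lambda<0$ | any $\eta$ | $AdS_2$ |
| $\Lambda=0$ | $\eta<\eta_{crit}$ | $AdS_2$ |
| $0<\Lambda<\Lambda_*$ | $\eta<\eta_{crit}$ | $dS_2$ (larger $C$) and $AdS_2$ (smaller $C$) |
| $\Lambda=\Lambda_*$ | $\eta<\eta_{crit}$ | $M_2$ |

We now find the spectrum of the propagating modes, $\ell\geq1$, for general $\mathcal K$. (The stability of such compactifications is also the subject of [19].) The Lagrangians (9) and (10) hold with $r=C$, and give positive squared masses.

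For scalar modes we work directly with the field equations, which provides a check on Section III. In the gauge $\delta g_{ai}=0$, take
$$\delta g_{ab}=H_{ab}Y,\qquad \delta g_{ij}=2C^2\varsigma\,\gamma_{ij}Y,\qquad \delta\phi^i=\xi\nabla^iY .$$
Then $\delta X=-yY/C^2$ with $y=k^2\xi+n\varsigma$, and $y$ is gauge invariant. Put $\Xi=\frac12H^a{}_a+(n-2)\varsigma+2p\xi$, and recall that $J=k^2-2(n-1)+2p$. The angular part of (5) and the scalar equation become
$$
(C^2\Box-J)\varsigma\;\gamma_{ij}Y+\Xi\,\nabla_i\nabla_jY=0,\qquad (C^2\Box-J)\xi+\Xi-\frac qn\,y=0. \tag{36}
$$
The trace-free $ab$ equation fixes $H_{ab}^{TF}=(2nC^2/k^2)(\nabla_a\nabla_b\varsigma)^{TF}$. The remaining equations follow from the Bianchi identity.

Add the trace of the first equation in (36) to $k^2$ times the second. Then $\Xi$ cancels, leaving
$$
(C^2\Box-J-\kappa q)\,y=0. \tag{37}
$$
For $\ell\geq2$, the first equation in (36) also gives $\Xi=0$ and $(C^2\Box-J)\varsigma=0$. The two squared masses, $J/C^2$ and $(J+\kappa q)/C^2$, are both positive because $J>\kappa$. They agree with (17) evaluated at $f=0$, $h=\kappa$.

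For $\ell=1$, the residual gauge freedom sets $\varsigma=0$ and hence $\Xi=0$. Only $y$ remains, with squared mass $\mathcal J/C^2$, in agreement with (34). On the $M_2$ and $AdS_2$ branches, $p\geq n-1$ and so $\mathcal J\geq n-1>0$. These branches never contain a tachyon. **The solution $dS_2\times S^{D-2}$ contains one exactly when $2p+q<D-4$.**

## V. Conclusions

We have reduced the linear perturbations of hedgehog black holes to explicit master Lagrangians, for all $D\geq4$ and all kinetic functions obeying (2). A single family of deformations, Eq. (24), proves stability for $\Lambda\leq0$. For $\Lambda>0$ it proves stability of every mode except the scalar dipole. That mode does become unstable, and its threshold is exact for the factorized solutions and in the Nariai limit. This answers the stability question raised in [4]: those black holes are stable when $\Lambda\leq0$ or $D=4$, while the higher-dimensional de Sitter family contains both stable and unstable members.

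Several questions remain. Between conditions (31) and (32), the stability of an individual de Sitter black hole is decided by the single radial operator in (27), but we have not found the transition in closed form. Our notion of stability is linear and excludes exponential growth; it does not give decay rates. For $\Lambda<0$ we imposed Dirichlet conditions on the master fields, and the modulus of the scalar field was kept fixed throughout. The endpoint of the dipole instability is also unknown.

## References

[1] M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).

[2] I. Olasagasti and A. Vilenkin, Phys. Rev. D **62**, 044014 (2000).

[3] E. Babichev, Phys. Rev. D **74**, 085004 (2006).

[4] I. Prasetyo and H. S. Ramadhan, arXiv:1707.06415.

[5] H. S. Ramadhan, I. Prasetyo and A. M. Kusuma, arXiv:1807.03944.

[6] S. Bahamonde, arXiv:2604.15758.

[7] H. Watabe and T. Torii, arXiv:gr-qc/0307074.

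[8] G. G. L. Nashed, arXiv:2609.00016.

[9] H. Kodama and A. Ishibashi, arXiv:hep-th/0305147.

[10] A. Ishibashi and H. Kodama, arXiv:hep-th/0305185.

[11] A. Ishibashi and H. Kodama, Prog. Theor. Phys. Suppl. **189**, 165 (2011).

[12] R. A. Konoplya and A. Zhidenko, Nucl. Phys. B **777**, 182 (2007); Phys. Rev. D **78**, 104017 (2008).

[13] V. Moncrief, Ann. Phys. **88**, 323 (1974).

[14] R. Bartnik, J. Differential Geom. **37**, 31 (1993).

[15] H. Motohashi, T. Suyama and K. Takahashi, Phys. Rev. D **94**, 124021 (2016).

[16] R. T. Smith, Proc. Amer. Math. Soc. **47**, 229 (1975).

[17] F. J. Zerilli, Phys. Rev. Lett. **24**, 737 (1970).

[18] M. Gell-Mann and B. Zwiebach, Phys. Lett. B **141**, 333 (1984).

[19] *Compactification stability by global $k$-monopole in higher dimensional $\sigma$-model*, J. Phys.: Conf. Ser. **856**, 012008 (2017).
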